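\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{bigtheo}{Theorem}
\renewcommand{\thebigtheo}{\Alph{bigtheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{obs}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\textbf{A linear bound for the bifurcation of critical periods\\ in polynomial potentials}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chicone and Jacobs studied in 1989 how many critical periods can bifurcate from a center of $\ddot x+V'(x)=0$ when $V$ is a polynomial of degree $n$. Their conjecture predicts linear growth in $n$, whereas B\'ezout's theorem only gives a quadratic bound. We prove the bound $Cn$ with an absolute constant $C$. It also holds, to all orders of perturbation, for the period annulus of the linear isochrone. For an arbitrary analytic isochronous potential, we show that the maximal number of critical periods of the nearby polynomial potentials of degree $n$ is exactly of order $n$. The proof converts oscillations of the period function into attracting cycles of a two-valued algebraic map, and extends Fatou's count of attracting cycles to that map. The best value of $C$ and the problem on the whole period annulus remain open.
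\end{abstract}

\section{Introduction and statement of the results}

This paper concerns the period function of the center at the origin of the potential systems
\begin{equation}\label{sys}
\left\{\begin{array}{l}\dot x=-y,\\ \dot y=V'(x),\end{array}\right.
\qquad V(x)=\tfrac12x^2+a_3x^3+\dots+a_nx^n .
\end{equation}
We write $\V_n$ for the set of these real polynomials, with $n\ge3$. A translation and a rescaling of time bring any nondegenerate center of a polynomial potential to this form.

The orbits in the \emph{period annulus} $\mathcal P$ of the origin are labelled by their energy $h=\frac12y^2+V(x)$, and $T(h)$ denotes their period. A \emph{critical period} is an isolated zero of $T'$, and the center is \emph{isochronous} when $T$ is constant. Under perturbation, critical periods may emerge
\begin{enumerate}[$(a)$]
\item from the center, which is the inner boundary of $\mathcal P$;
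\item from $\mathcal P$ itself;
\item from the outer boundary of $\mathcal P$.
\end{enumerate}
We deal with $(a)$ and $(b)$, in every degree.

Grau and Villadelprat \cite{GV} solved problem $(b)$ for the nonlinear isochrones of the cubic systems with homogeneous nonlinearities. They asked whether, for homogeneous nonlinearities of any degree, the answer obeys a bound that is linear in the degree. For potentials the question of a linear bound is older. Chow and Sanders \cite{CS} raised the problem of bounding the number of critical periods of \eqref{sys} in terms of $n$. Chicone and Jacobs \cite{CJ} studied the bifurcation problem, solved it in low degrees and formulated a conjecture for the general case. It predicts that the answer is essentially the number of free coefficients of $V$. Our first result shows that this order of growth is correct.

\begin{bigtheo}\label{A}
There is an absolute constant $C$ such that the following holds for every $n\ge3$.
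\begin{enumerate}[$(a)$]
\item Let $V\in\V_n$ be different from $\frac12x^2$, and let $R$ be the least modulus of its nonzero complex critical values. Then $T$ has at most $Cn$ critical periods in $(0,R/2]$, counted with multiplicities. Moreover $T-2\pi$ vanishes at $h=0$ to order at most $Cn$.
\item If any center in $\V_n$ is perturbed inside $\V_n$, then at most $Cn$ critical periods bifurcate from the inner boundary of $\mathcal P$.
\item If the linear isochrone $V=\frac12x^2$ is perturbed inside $\V_n$, then at most $Cn$ critical periods bifurcate from $\mathcal P$. For $n\ge4$ some perturbations produce $\lfloor n/2\rfloor-2$ of them.
\end{enumerate}
\end{bigtheo}

No restriction is placed on the order of the perturbation in $(b)$ and $(c)$.

We recall what was known. Quartic potentials are treated in \cite{CS,Gav}. Schaaf \cite{Sch} proved that $T$ is monotone when $V'$ has only real zeros. Further criteria, and results on even potentials, can be found in \cite{Wang}. Since $T$ is the derivative of a hyperelliptic integral, the double exponential bound of Binyamini, Novikov and Yakovenko \cite{BNY} applies to it. The problems in Theorem~\ref{A} can also be reduced to the intersection of two algebraic curves of degree $n$, and this leads to bounds of order $n^2$. We know of no earlier linear bound for general $V$. Counting parameters is not a safe guide in such questions: Lundberg \cite{Lun} has perturbed integrable fields with $O(n^2)$ coefficients so as to obtain a number of limit cycles of order $n^4$.

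The only isochrone in $\V_n$ is the linear one. In contrast, the analytic isochronous potentials depend on an arbitrary function, as Urabe \cite{Ur} showed. Our second result gives the order of growth near each of them.

\begin{bigtheo}\label{B}
Let $V_0=\frac12x^2+O(x^3)$ be a real analytic potential with an isochronous center. Take an orbit in its period annulus, with energy $h_1$ and projection $J$ on the $x$-axis.
\begin{enumerate}[$(a)$]
\item Let $U$ be a complex neighbourhood of $J$ where $V_0$ is holomorphic. There are $\delta>0$ and $C$ such that, for every $n$, each $V\in\V_n$ with $|V-V_0|<\delta$ on $U$ has at most $Cn$ critical periods in $(0,h_1]$.
\item There are such a neighbourhood $U$, a constant $c>0$ and potentials $V_n\in\V_n$ converging to $V_0$ uniformly on $U$, such that $V_n$ has at least $cn$ critical periods in $(0,h_1]$ for all large $n$.
\end{enumerate}
\end{bigtheo}

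The proofs use holomorphic dynamics. We show that a rapidly oscillating period function forces many weakly attracting $2$-cycles for a two-valued map $x\mapsto x\pm\sqrt{W(x)}$, where $W$ is a multiple of $V$. For a rational map, Fatou proved that each attracting cycle attracts a critical orbit, so that the critical values bound the number of such cycles (see \cite[\S8]{Mil}). For a two-valued map this argument breaks down, because one point has infinitely many forward orbits. The main step, Lemma~\ref{forced}, shows that on the relevant orbits the choice of sign is forced after an absolutely bounded number of steps.

Lemma~\ref{forced} is proved by rescaling, in the manner of Zalcman \cite{Zal}. Fatou's count also bounds the multiplicity of a fixed point of a composition of two polynomials linearly in their degrees. We recall this being observed in connection with Furter's rigidity problem \cite{Fur}, although we cannot give a reference, and it suggested the present approach.

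Section~\ref{s2} collects the notation and some elementary facts. Theorem~\ref{A} is proved in Section~\ref{s3} and Theorem~\ref{B} in Section~\ref{s4}.

\section{Definitions and notation}\label{s2}

Let $V=\frac12x^2+O(x^3)$ be real analytic, and let $\varphi$ be the local inverse of $x\mapsto x\sqrt{2V(x)/x^2}$. Thus
\[
V(\varphi(s))=\tfrac12s^2,\qquad \varphi(0)=0,\qquad \varphi'(0)=1,
\]
and the orbit of energy $\frac12s^2$ meets the $x$-axis at $\varphi(\pm s)$. The substitution $x=\varphi(s\sin\theta)$ in the period integral gives
\begin{equation}\label{per}
\T(s):=T(\tfrac12s^2)=\int_0^{2\pi}\varphi'(s\sin\theta)\,d\theta .
\end{equation}
Only the odd part of $\varphi$ contributes. Accordingly we set
\[
\omega(s):=\frac{\varphi(s)-\varphi(-s)}{2s}=1+\sum_{j\ge1}\omega_js^{2j},\qquad F(s):=s\bigl(\omega(s)-1\bigr).
\]
Then
\begin{equation}\label{abel}
\T(s)-2\pi=\int_0^{2\pi}F'(s\sin\theta)\,d\theta=\sum_{j\ge1}\beta_j\,\omega_js^{2j},
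\end{equation}
where $\beta_j=2\pi(2j+1)\binom{2j}{j}4^{-j}\ge2\pi$.

\begin{defi}
Let $V_*\in\V_n$. \emph{At most $k$ critical periods bifurcate from the inner boundary} if, for some $h_1>0$, every $V$ in a neighbourhood of $V_*$ in $\V_n$ has at most $k$ critical periods in $(0,h_1]$. \emph{At most $k$ bifurcate from $\mathcal P$} if such a neighbourhood exists for every energy $h_1$ in the period annulus of $V_*$.
\end{defi}

We denote the unit disc by $\D$ and put
\[
\Omega_\eps:=\{s\in\C:\operatorname{dist}(s,[-1,1])<\eps\}.
\]
This domain is convex and symmetric about the origin. Hence, if $\varphi$ is holomorphic on $\Omega_\eps$, so are $\omega$ and $\T$.

\begin{lem}\label{univ}
Let $V\in\V_n$ be different from $\frac12x^2$, and assume that $\varphi$ extends holomorphically to $\Omega_\eps$. Then $\varphi$ is univalent on $\Omega_\eps$ and $\omega\not\equiv1$.
\end{lem}

\begin{proof}
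If $\varphi(s)=\varphi(s')$, then $s'=\pm s$. Suppose that $\varphi(s_0)=\varphi(-s_0)$ with $s_0\ne0$. Since $V'(\varphi(s))\varphi'(s)=s$, the map $V$ is injective near $\varphi(s_0)$. Hence $\varphi(s)=\varphi(-s)$ near $s_0$, and so identically. This contradicts $\varphi'(0)=1$.

If $\omega\equiv1$, then $V(x-2s)=V(x)$ on an irreducible component of the curve $s^2=2V(x)$. Let $m\ge3$ be the degree of $V$, and let $x\to\infty$ on that component. The two sides grow like $|x|^{m^2/2}$ and $|x|^m$, which is impossible.
\end{proof}

By Koebe's distortion theorem it follows that $\varphi$, $1/\varphi'$, $\omega$ and their derivatives are bounded on each compact set $Q\subset\Omega_\eps$, by constants depending only on $\eps$ and $Q$.

\begin{obs}\label{cont}
Let $V_0$, $h_1=\frac12s_1^2$, $J$ and $U$ be as in Theorem~\ref{B}. The function $x\sqrt{2V_0/x^2}$ has positive derivative on $J$, so it is univalent near $J$. Consider real potentials $V=\frac12x^2+O(x^3)$ that are holomorphic and uniformly close to $V_0$ on $U$. By Cauchy's estimates and Rouch\'e's theorem, their functions $\varphi$ are holomorphic on a fixed domain $s_1\Omega_\eps$, and they depend on $V$ in a Lipschitz way for the supremum norms. By \eqref{per}, so does the restriction of $T$ to $[0,h_1]$.
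\end{obs}

We shall count zeros with the following standard form of Jensen's inequality (see \cite{IY}).

\begin{lem}\label{jensen}
Let $Q$ be a compact subset of a bounded simply connected domain $D$. There is $\gamma>0$ such that every bounded holomorphic function $f$ on $D$ that does not vanish identically on $Q$ has at most $\gamma\log(\sup_D|f|/\max_Q|f|)$ zeros in $Q$, counted with multiplicities.
\end{lem}

\begin{proof}
We may take $D=\D$. A Blaschke factor with its zero in $Q$ has modulus at most some $\vartheta<1$ on $Q$. Dividing out $N$ zeros gives $\max_Q|f|\le\vartheta^N\sup_D|f|$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s3}

The upper bounds in both theorems are consequences of the next result.

\begin{theo}\label{main}
For each $\eps>0$ there is $C(\eps)$ with the following property. Let $V\in\V_n$ be different from $\frac12x^2$, and suppose that $\varphi$ extends holomorphically to $s_1\Omega_\eps$ for some $s_1>0$. Then $\T'$ has at most $C(\eps)\,n$ zeros in $[-s_1,s_1]$, counted with multiplicities.
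\end{theo}

Its proof occupies most of this section. We begin with the dynamical part.

\begin{defi}
Let $W\in\C[x]$. An \emph{orbit} of $W$ is a sequence $(x_i)_{i\ge0}$ with $(x_i-x_{i+1})^2=W(x_i)$ for all $i$. A \emph{cycle} is a pair $\{a,b\}$ with $a\ne b$ and
\[
W(a)=W(b)=(a-b)^2.
\]
Let $\sigma_0$ and $\sigma_1$ be the local branches of $x\pm\sqrt{W(x)}$ with $\sigma_0(a)=b$ and $\sigma_1(b)=a$. The \emph{multiplier} of the cycle is
\begin{equation}\label{mult}
\lambda=\sigma_0'(a)\,\sigma_1'(b)=\Bigl(1-\frac{W'(a)}{2(a-b)}\Bigr)\Bigl(1-\frac{W'(b)}{2(b-a)}\Bigr).
\end{equation}
The cycle is \emph{$\eta$-slow} if $\lambda=e^{-2\mu}$ with $0<|\mu|<\eta$ and $|\arg\mu|\le\pi/4$.
\end{defi}

\begin{prop}\label{fatou}
There are absolute constants $\eta>0$ and $C_0$ such that a complex polynomial $W$ of degree $n\ge3$ has at most $C_0n$ cycles that are $\eta$-slow.
\end{prop}

To prove this we need some preparation. Let $\Sigma$ consist of the zeros of $W$, the zeros of $W'^2-4W$, and the points $x-\frac12W'(x)$ where $x$ is a zero of $W'^2-4W$. This set has the following properties.
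\begin{enumerate}[(i)]
\item $2\le\#\Sigma\le5n$. Indeed, if $W$ has only one zero, then $W'^2-4W$ has another one.
\item For $y\notin\Sigma$, the polynomial $W(x)-(x-y)^2$ has $n$ simple roots. These roots therefore form an unbranched covering of $\C\setminus\Sigma$.
\item Outside $\Sigma$, every local branch $g$ of $\sqrt W$ satisfies $g\ne0$ and $g'\ne\pm1$.
\item The change $x=x_0+d\,\tilde x$, $\widetilde W=W/d^2$ preserves orbits and multipliers, and takes $\Sigma$ to the corresponding set for $\widetilde W$.
\end{enumerate}

Fix an $\eta$-slow cycle $\{a,b\}$ disjoint from $\Sigma$, and put $q=e^{-\mu}$. Koenigs' theorem \cite[\S8]{Mil} gives a univalent germ $\psi_0$ with $\psi_0(0)=a$ and $\sigma_1\sigma_0\psi_0(\zeta)=\psi_0(q^2\zeta)$. Let $\psi_1(\zeta):=\sigma_0\psi_0(\zeta/q)$, which is also univalent near $0$. With indices taken modulo $2$, we have
\begin{equation}\label{fe}
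d_j(\zeta)^2=W(\psi_j(\zeta)),\qquad\text{where } d_j(\zeta):=\psi_j(\zeta)-\psi_{j+1}(q\zeta).
\end{equation}

Let $r$ be the radius of the largest disc about $0$ to which $\psi_0$ and $\psi_1$ extend holomorphically with values outside $\Sigma$. It is finite by (i) and Picard's theorem. Lifting $\zeta\mapsto\psi_{j+1}(q\zeta)$ to the covering in (ii), we extend $\psi_j$ holomorphically to $|\zeta|<r/|q|$, and \eqref{fe} persists there. The maximality of $r$ then shows that
\begin{equation}\label{hit}
\psi_j(\zeta_0)\in\Sigma\quad\text{for some $j$ and some $\zeta_0$ with $|\zeta_0|=r$.}
\end{equation}

The functions $d_j$ have no zeros in $|\zeta|<r$. Hence
\[
\tau_j(\zeta):=d_{j+1}(q\zeta)/d_j(\zeta)
\]
is holomorphic in that disc, and $\tau_j(0)=-1$. Let $\rho\le r$ be the radius of the largest disc about $0$ where $|\tau_0+1|<\frac12$ and $|\tau_1+1|<\frac12$.

\begin{lem}\label{val}
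Each $\psi_j$ takes any value at most four times in $|\zeta|<\rho/|q|$.
\end{lem}

\begin{proof}
Let $|\zeta|,|\zeta'|<\rho$, and suppose that both $\psi_j$ and $d_j$ agree at these two points. Then $\psi_{j+1}(q\zeta)=\psi_{j+1}(q\zeta')$, so that $d_{j+1}(q\zeta)=\pm d_{j+1}(q\zeta')$ by \eqref{fe}. The sign is $+$ because $\Re\tau_j<0$ at both points. By induction $\psi_{j+i}(q^i\zeta)=\psi_{j+i}(q^i\zeta')$ for all $i$, and univalence near $0$ gives $\zeta=\zeta'$.

Since $\psi_j$ determines $d_j$ up to sign, $\psi_j$ takes any value at most twice in $|\zeta|<\rho$. In the larger disc, the value of $\psi_j(\zeta)$ leaves two possibilities for $\psi_{j+1}(q\zeta)$, and the result follows.
\end{proof}

\begin{lem}\label{forced}
There are an absolute constant $\eta>0$ and an absolute integer $N\ge1$ such that $\rho\ge re^{-N|\mu|}$ for every $W$ of degree at least $3$ and every $\eta$-slow cycle disjoint from $\Sigma$.
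\end{lem}

\begin{proof}
Otherwise, for every $k\ge3$ there are a polynomial $W_k$, with associated set $\Sigma_k$, and a cycle such that $|\mu|<1/k$ and $\rho<re^{-k|\mu|}$. We omit the index $k$ from the other data and pass to subsequences freely.

\medskip\noindent\textbf{Normalization.} Since $\rho<r$, after relabelling there is $\zeta_1$ with $|\zeta_1|=\rho$ and $|\tau_0(\zeta_1)+1|=\frac12$. By (iv) we may assume that $\psi_0(\zeta_1)=0$ and $d_0(\zeta_1)=1$. Then $\psi_1(q\zeta_1)=-1$. The function
\[
X_k(w):=\psi_0(\zeta_1e^{-\mu w})
\]
is holomorphic and omits $\Sigma_k$ in $|w|<k$. As $X_k(2)=-1-\tau_0(\zeta_1)$, we have
\begin{equation}\label{n1}
X_k(0)=0,\qquad |X_k(2)|=\tfrac12 .
\end{equation}
Moreover \eqref{fe} gives $W_k(-1)=\tau_0(\zeta_1)^2$ and $W_k(X_k(2))=\tau_0(\zeta_1)^2\tau_1(q\zeta_1)^2$. Therefore
\begin{equation}\label{n2}
W_k(0)=1,\qquad |W_k(-1)-1|\ge\tfrac34,\qquad \tfrac1{16}\le|W_k(X_k(2))|\le\tfrac{81}{16}.
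\end{equation}
We may assume that $\Sigma_k\cup\{\infty\}$ converges in the Hausdorff metric of the Riemann sphere.

Suppose that the limit set contains two finite points. By Montel's theorem, a subsequence of $X_k$ converges to an entire function. This function is constant by the theorems of Hurwitz and Picard, which contradicts \eqref{n1}. Hence there is $p\in\C$ such that every compact subset of $\C\setminus\{p\}$ misses $\Sigma_k$ for large $k$.

\medskip\noindent\textbf{The limit of $W_k$.} By \eqref{n1}, one of the points $X_k(0)$, $X_k(2)$ converges to a limit different from $p$. Call that point $x_k^*$. Continue a branch $g_k$ of $\sqrt{W_k}$ from $x_k^*$ to larger and larger discs of the universal covering of $\C\setminus\{p\}$, which is a plane. By (iii), the derivatives $g_k'=dg_k/dx$ omit $\pm1$. The theorems of Montel, Hurwitz and Picard show that they converge, locally uniformly, to a constant $\alpha\in\C\cup\{\infty\}$.

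The case $\alpha=\infty$ cannot occur. To see this, solve $\dot x=-g_k(x_k^*)/g_k'(x)$ with $x(0)=x_k^*$. The numerator is bounded by \eqref{n2}. So for large $k$ the solution stays in a small disc about $x_k^*$ for $0\le t\le1$. Along it $g_k(x(t))=(1-t)g_k(x_k^*)$, and thus $g_k(x(1))=0$, contrary to (iii).

Consequently $g_k$ converges to an affine function $g$ of $x$, and $W_k\to g^2$ locally uniformly in $\C\setminus\{p\}$. The $W_k$ are polynomials, so the maximum principle extends this convergence to $\C$. By \eqref{n2}, $g$ is not constant. We write $g(x)=\alpha(x-p')$ with $\alpha\ne0$. By Hurwitz's theorem $W_k$ has a zero $p_k\to p'$.

\medskip\noindent\textbf{The limit of $X_k$.} We may assume that $\arg\mu\to\theta\in[-\frac\pi4,\frac\pi4]$. Consider the half-plane
\[
\Pi:=\{w:\Re\bigl(e^{i\theta}(w+1)\bigr)>0\},
\]
which contains $0$ and $2$. The map $w\mapsto e^{-\mu w}$ is injective in $|w|<k$. Thus, by Lemma~\ref{val}, on any given compact subset of $\Pi$ the function $X_k$ takes each value at most four times once $k$ is large. It also omits $p_k$. On simply connected relatively compact subdomains of $\Pi$, a branch of $(X_k-p_k)^{1/5}$ therefore omits $0$ and some fifth root of unity. By Montel's theorem and \eqref{n1}, we may assume that $X_k$ converges on $\Pi$ to a nonconstant holomorphic function $X$. By Hurwitz's theorem, $X$ omits $p'$ and takes each value at most four times.

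Fix $w\in\Pi$. By \eqref{fe}, the point $X_k(w+2)$ is obtained from $X_k(w)$ by two steps of $x\mapsto x\pm\sqrt{W_k(x)}$. Passing to the limit,
\[
\frac{X(w+2)-p'}{X(w)-p'}\in\bigl\{(1+\alpha)^2,\ 1-\alpha^2,\ (1-\alpha)^2\bigr\}.
\]
By continuity this quotient is a constant $\Lambda\ne0$. The identity
\[
X(w)-p'=\Lambda^{-m}\bigl(X(w+2m)-p'\bigr),\qquad m\ge1,
\]
extends $X-p'$ to an entire function without zeros. Any five points are moved into $\Pi$ by a translation $w\mapsto w+2m$, so the extension still takes each value at most four times. By Picard's theorem it is a polynomial. Having no zeros, it is constant, and this contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fatou}]
Take $\eta$ and $N$ from Lemma~\ref{forced}. A point belongs to at most two cycles, so at most $10n$ cycles meet $\Sigma$. To each remaining $\eta$-slow cycle we attach, by means of \eqref{hit}, the orbit
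\[
x_i:=\psi_{j+i}(q^i\zeta_0),\qquad i\ge0 .
\]
It starts in $\Sigma$ and converges to the cycle. In particular different cycles receive different orbits.

For $i\ge2N$ we have $|q^i\zeta_0|\le re^{-i|\mu|/\sqrt2}<\rho$. Hence
\[
\Re\frac{x_{i+1}-x_{i+2}}{x_i-x_{i+1}}<0 .
\]
The two possible successors of $x_{i+1}$ give opposite values of this quotient, so $x_i$ and $x_{i+1}$ determine $x_{i+2}$. The whole orbit is thus determined by $x_0,\dots,x_{2N+1}$, and there are at most $5n\cdot2^{2N+1}$ such initial segments.
\end{proof}

The next lemma will supply the slow cycles. It says that a rapidly growing function takes some value many times, with the argument of its derivative under control.

\begin{lem}\label{dist}
Let $K_k\to+\infty$, and let $E_k$ be holomorphic functions on $\D$ with
\[
E_k(0)=1,\qquad |E_k|\le e^{16K_k}\ \text{ on }\D,\qquad |E_k(\zeta)|\le e^{-K_k}\ \text{ for }\Re\zeta<-\tfrac12 .
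\]
Let $\kappa_k$ be holomorphic functions on $\D$ without zeros, with $\kappa_k'/\kappa_k$ uniformly bounded. Then there is $c_0>0$ such that, along a subsequence, $E_k$ takes some value $\delta_k$ at $c_0K_k$ or more distinct points where
\[
E_k'\ne0\quad\text{and}\quad|\arg(\kappa_kE_k')|<\pi/8 .
\]
\end{lem}

\begin{proof}
We use the following compactness theorem \cite[\S3.2]{Hor}. Let $u_k$ be subharmonic functions on a plane domain, uniformly bounded above and not tending to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$, together with its first derivatives, to a subharmonic function $u$, and $\limsup u_k\le u$ at every point.

Apply this to $u_k=K_k^{-1}\log|E_k|$. The limit satisfies $u(0)\ge0$, and $u\le-1$ for $\Re\zeta<-\frac12$, so it is not constant. Moreover
\[
G_k:=\frac{E_k'}{K_kE_k}=2\partial_\zeta u_k\longrightarrow G:=2\partial_\zeta u\quad\text{in }L^1_{\rm loc}.
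\]
Choose $B>0$ and a compact set $S\subset\D$ of area $|S|>0$ on which $|G|>1/B$ and $|u|<B$.

Let $\Theta_k=E_k/|E_k|$. For each integer $m\ne0$ we have, in the sense of distributions,
\[
G_k\Theta_k^m=\frac{2}{mK_k}\,\partial_\zeta\Theta_k^m\longrightarrow0 .
\]
Hence $G\Theta_k^m\to0$ in the same sense, and so $\Theta_k^m\to0$ weakly-$*$ in $L^\infty(S)$. Along a subsequence $\kappa_k/|\kappa_k(0)|$ converges to a function without zeros. Then $\kappa_kG_k/|\kappa_kG_k|$ converges in measure on $S$. As $\kappa_kE_k'=K_k\kappa_kG_kE_k$, it follows that
\[
\int_S\Bigl(\frac{\kappa_kE_k'}{|\kappa_kE_k'|}\Bigr)^m dA\longrightarrow0\qquad\text{for all }m\ne0 .
\]
By Weyl's criterion, $\arg(\kappa_kE_k')$ becomes uniformly distributed on $S$. Therefore the area of
\[
Z_k:=\bigl\{\zeta\in S:\ |\arg(\kappa_kE_k')|<\tfrac\pi8,\ |G_k|>1/B,\ |u_k|<B\bigr\}
\]
tends to $|S|/8$.

The function $E_k$ maps $Z_k$ into the annulus $A_k=\{\delta:\bigl|\log|\delta|\bigr|<BK_k\}$. The area formula gives
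\[
\int_{A_k}\#\bigl(Z_k\cap E_k^{-1}(\delta)\bigr)\frac{dA(\delta)}{|\delta|^2}=\int_{Z_k}\Bigl|\frac{E_k'}{E_k}\Bigr|^2dA\ge\frac{K_k^2|Z_k|}{B^2}.
\]
The measure $dA/|\delta|^2$ of $A_k$ is $4\pi BK_k$. Thus some $\delta_k$ has at least $K_k|Z_k|/(4\pi B^3)$ preimages in $Z_k$.
\end{proof}

We now return to potentials and combine the two results.

\begin{prop}\label{growth}
Let $\eps>0$ and let $Q\subset\Omega_\eps$ be compact. There is $C=C(\eps,Q)$ such that
\[
\max_Q|\omega-1|\le e^{Cn}\max_{|s|\le\eps/4}|\omega-1|
\]
for every $n$ and every $V\in\V_n$, different from $\frac12x^2$, whose function $\varphi$ is holomorphic on $\Omega_\eps$.
\end{prop}

\begin{proof}
We first relate $\omega$ to cycles. Let $s\ne0$ and suppose that $c:=\omega(s)\ne0$. Put $a=\varphi(s)$, $b=\varphi(-s)$ and $W=8c^2V$. Then $a-b=2cs$ and $W(a)=W(b)=4c^2s^2$, so $\{a,b\}$ is a cycle of $W$. This cycle determines $s$ up to sign. Since $V'(\varphi(s))=s/\varphi'(s)$ and $\varphi'(s)+\varphi'(-s)=2\omega(s)+2s\omega'(s)$, formula \eqref{mult} becomes
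\begin{equation}\label{lam}
\lambda=\Bigl(1-\frac{2c}{\varphi'(s)}\Bigr)\Bigl(1-\frac{2c}{\varphi'(-s)}\Bigr)=1-c\,\frac{4s\,\omega'(s)}{\varphi'(s)\varphi'(-s)} .
\end{equation}

Fix a conformal map $\chi\colon\D\to\Omega_\eps$ with $\chi(0)=0$, and let $f=(\omega-1)\circ\chi$. By Lemma~\ref{univ}, $f\not\equiv0$. The function
\[
M(t):=\log\max_{|z|=e^t}|f(z)|,\qquad t<0,
\]
is convex and increasing. Let $\nu(t)$ be its right derivative. Choose $t_0<t_1<0$, with $t_1>-1$, such that
\[
\chi(\{|z|\le e^{t_0}\})\subset\{|s|\le\eps/4\},\qquad Q\subset\chi(\{|z|\le e^{t_1}\}).
\]
Put $t_2=t_1/2$ and
\[
K:=\tfrac1{16}\sup_{t_1\le t\le t_2}(t_2-t)\,\nu(t).
\]
Since $M(t_1)-M(t_0)\le(t_1-t_0)\nu(t_1)\le16K(t_1-t_0)/(t_2-t_1)$, it suffices to bound $K/n$. Suppose that $K/n\to\infty$ along a sequence of potentials, whose index we omit.

Choose $t_*\in[t_1,t_2)$ with $(t_2-t_*)\nu(t_*)\ge8K$, and let $\ell=(t_2-t_*)/4$. Then
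\begin{equation}\label{sl}
\ell\,\nu(t_*)\ge2K,\qquad \ell\,\nu(t_*+3\ell)\le16K .
\end{equation}
In particular $M(t_1)\le M(t_2)-8K$. The functions $f$ are locally uniformly bounded, so $M(t_1)\to-\infty$. Vitali's theorem now shows that
\begin{equation}\label{small}
\omega\to1\quad\text{and}\quad\omega'\to0\quad\text{locally uniformly in }\Omega_\eps .
\end{equation}

Let $z_0$ be a point of the circle $|z|=e^{t_*+2\ell}$ where $|f|$ is largest. For $\zeta\in\D$ define
\[
s(\zeta):=\chi(z_0e^{\ell\zeta}),\qquad E(\zeta):=\frac{\omega(s(\zeta))-1}{f(z_0)},
\]
\[
\kappa(\zeta):=\frac{4f(z_0)\,s(\zeta)}{\varphi'(s(\zeta))\,\varphi'(-s(\zeta))\,s'(\zeta)} .
\]
Clearly $E(0)=1$. By \eqref{sl} and the convexity of $M$, we have $|E|\le e^{16K}$ on $\D$ and $|E|\le e^{-K}$ for $\Re\zeta<-\frac12$. The map $s(\zeta)$ is injective because $\ell<1$, and it takes values in a fixed compact subset of $\Omega_\eps\setminus\{0\}$. Both $s'$ and $s''/s'$ are uniformly bounded. By the distortion bounds following Lemma~\ref{univ}, so is $\kappa'/\kappa$.

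Thus Lemma~\ref{dist} applies. It yields, along a subsequence, at least $c_0K$ distinct points $s(\zeta)$ where $\omega$ takes one and the same value $c$, and where
\[
\kappa(\zeta)E'(\zeta)=\frac{4s\,\omega'(s)}{\varphi'(s)\varphi'(-s)}
\]
is nonzero with argument in $(-\frac\pi8,\frac\pi8)$. By \eqref{small}, this quantity tends to $0$ uniformly and $c\to1$.

These points give at least $c_0K/2$ cycles of the single polynomial $W=8c^2V$, whose degree lies between $3$ and $n$. By \eqref{lam}, their multipliers are $e^{-2\mu}$ with $\mu=\frac12\kappa E'\,(1+o(1))$, uniformly. So they are all $\eta$-slow from some term of the sequence on. Proposition~\ref{fatou} gives $c_0K/2\le C_0n$, contradicting $K/n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $V(x)$ by $V(s_1x)/s_1^2$, we may assume that $s_1=1$. Let $D=\Omega_{3\eps/4}$. Differentiating \eqref{abel} and using Cauchy's estimates and Proposition~\ref{growth}, we get
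\[
\sup_D|\T'|\le C_1\max_{\overline{\Omega}_{7\eps/8}}|\omega-1|\le e^{C_2n}\max_{|s|\le\eps/4}|\omega-1|,
\]
where $C_1$ and $C_2$ depend only on $\eps$. On the other hand $\beta_j\ge2\pi$, so Cauchy's inequalities for the series in \eqref{abel} give
\[
\max_{|s|\le\eps/4}|\omega-1|\le\max_{|s|\le\eps/2}|\T-2\pi|\le\frac\eps2\max_{|s|\le\eps/2}|\T'| .
\]
In particular $\T'\not\equiv0$, by Lemma~\ref{univ}. The result follows from Lemma~\ref{jensen} applied to $\T'$, the domain $D$ and the compact set $\overline{\Omega}_{\eps/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We apply Theorem~\ref{main} with $\eps=\frac25$. Note that $s_1\Omega_\eps$ is contained in the disc $|s|<\sqrt2\,s_1$.

For $(a)$, observe that $V$ is an unbranched covering over $0<|h|<R$. Hence $\varphi$ is holomorphic in $|s|<\sqrt{2R}$, and we can take $s_1=\sqrt R$. If $T-2\pi$ has order $k$ at $h=0$, then $\T'$ has a zero of order $2k-1$ at $s=0$. Both assertions follow.

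For $(b)$, the implicit function theorem shows that $\varphi$ is holomorphic on a fixed disc for all $V$ near a given $V_*\in\V_n$. Thus one value of $s_1$ works for all these $V$.

For $(c)$, let $V\to\frac12x^2$ in $\V_n$. Then $\varphi$ is eventually holomorphic on any prescribed disc, so $s_1$ can be taken arbitrarily large. To obtain the lower bound, let $m=\lfloor n/2\rfloor$ and $V=\frac12x^2+\delta\sum_{j=1}^{m-1}b_jx^{2j+2}$. Then $\varphi(s)=s-\delta\sum b_js^{2j+1}+O(\delta^2)$, and \eqref{abel} gives
\[
T(h)=2\pi-\delta\sum_{j=1}^{m-1}\beta_jb_j(2h)^j+O(\delta^2).
\]
We choose the $b_j$ so that the derivative of the sum has $m-2$ simple positive zeros. These zeros persist for small $\delta\ne0$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s4}

Write $h_1=\frac12s_1^2$, and let $\varphi_0$ be the function $\varphi$ associated with $V_0$.

\begin{proof}[Proof of Theorem \ref{B}]
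By Remark~\ref{cont}, if $\delta$ is small, then the functions $\varphi$ of all the potentials in $(a)$ are holomorphic on a fixed domain $s_1\Omega_\eps$. Hence $(a)$ follows from Theorem~\ref{main}.

For $(b)$, let $H_{2m}$ be the Chebyshev polynomial of degree $2m$, and write
\[
P_m(s):=H_{2m}(s/s_1)-H_{2m}(0)=\sum_{j=1}^mp_js^{2j},\qquad Q_m(s):=\sum_{j=1}^m\frac{p_j}{\beta_j}\,s^{2j+1}.
\]
Since $\beta_j\ge1$, there is $A>1$ such that $|Q_m|\le A^m$ on $s_1\Omega_\eps$ for all $m$. Therefore
\[
\varphi_m:=\varphi_0+(2A)^{-m}Q_m
\]
converges uniformly to $\varphi_0$. For large $m$ its inverse is holomorphic on a fixed ellipse $U'$ with foci at the ends of $J$. The real potentials $V^{(m)}:=\frac12(\varphi_m^{-1})^2=\frac12x^2+O(x^3)$ converge to $V_0$ uniformly on $U'$.

As $V_0$ is isochronous, \eqref{per} and \eqref{abel} show that the period function of $V^{(m)}$ is
\[
\T(s)=2\pi+(2A)^{-m}P_m(s).
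\]
At the $m+1$ points $s_1\cos\frac{j\pi}{2m}$, $0\le j\le m$, it takes alternately two values that differ by $2(2A)^{-m}$.

Let $U$ be a smaller ellipse with the same foci. We truncate the Chebyshev expansion on $J$ of $(V^{(m)}-\frac12x^2)/x^3$ at degree $n-3$. By Bernstein's approximation theorem this yields $V_n\in\V_n$ with
\[
\sup_U|V_n-V^{(m)}|\le C_3b^n,
\]
where $b<1$ and $C_3$ do not depend on $m$ or $n$. Choose $c'>0$ with $b(2A)^{c'}<1$, and take $m=\lfloor c'n\rfloor$. Then $V_n\to V_0$ uniformly on $U$. By Remark~\ref{cont}, the period functions of $V_n$ and $V^{(m)}$ differ on $[0,h_1]$ by $O(b^n)=o((2A)^{-m})$. So the alternation persists for large $n$, and the period function of $V_n$ has at least $m-1$ local extrema in $(0,h_1)$.
\end{proof}

We end with some remarks on the scope of these results. In the setting of Theorem~\ref{main}, the isochrones are the only source of growth with the degree. Indeed, fix $\eps$ and $s_1$, and take a sequence of potentials whose number of critical periods in $(0,\frac12s_1^2]$ tends to infinity. By Koebe's theorem a subsequence of their functions $\varphi$ converges, and by Hurwitz's theorem the limiting period function is constant. Theorem~\ref{B} shows that every analytic isochronous potential occurs as such a limit.

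Two questions are left open. First, Lemmas~\ref{forced} and~\ref{dist} are proved by compactness, so our constant $C$ is not explicit. We obtain the order of growth predicted in \cite{CJ}, but not the exact conjecture. Second, we have no control on $C(\eps)$ as $\eps\to0$, that is, when complex critical values of $V$ approach the interval of energies under study. For this reason we do not obtain a linear bound on the whole period annulus, which would settle the order of growth in the problem of Chow and Sanders.

\end{document}
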